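\documentclass{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand\re{{\rm e}}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Rp{\operatorname{Re}}
\newcommand\Ip{\operatorname{Im}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}

\begin{document}

\begin{center}
{\Large\bf The elliptic sine-Gordon equation in a semistrip:\\ a short proof of the Fokas--Pelloni representation}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the elliptic sine-Gordon equation in a semistrip, with boundary value $0$ on the long sides and a constant $d$ on the short side. Fokas and Pelloni expressed the solution through an explicit $2\times2$ Riemann--Hilbert problem. We give a short proof of their theorem, using one Jost solution and its mirror image. The jump matrices are read off from the traces of two $2\times2$ matrices attached to the corners. No global relation, intermediate Riemann--Hilbert problem or vanishing lemma is needed. The proof allows for the corner singularities, which are present whenever $d\ne0$, and it identifies the exact range of $d$ in which the representation holds.
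\end{abstract}

\section{Introduction}

The unified transform of Fokas \cite{F97} reduces boundary value problems for integrable equations to Riemann--Hilbert (RH) problems. Its applications closest to our subject concern:

(a) evolution equations with \emph{linearizable} boundary conditions, for which the jump matrices can be found from the data \cite{F02};

(b) the modified Helmholtz equation in a semistrip \cite{AF};

(c) the elliptic sine-Gordon equation in a quarter plane and a half plane \cite{P,PP}.

This paper deals with the equation
\be q_{xx}+q_{yy}=\sin q \label{esg}\ee
in ${\cal S}=\{x>0,\ 0<y<L\}$, subject to
\be q(x,L)=q(x,0)=0,\quad x>0;\qquad q(0,y)=d,\quad 0<y<L. \label{bc}\ee
As in \cite{FP}, the sides $y=L$, $x=0$, $y=0$ are numbered (1), (2), (3). Let ${\cal S}'$ be the closure of ${\cal S}$ with the two corners removed. A \emph{solution} is a bounded function $q\in C^2({\cal S})\cap C({\cal S}')$ that satisfies (\ref{esg})--(\ref{bc}) and tends to $0$, uniformly in $y$, as $x\to\infty$.

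The main result of Fokas and Pelloni \cite[Theorem 5.1]{FP} says that $q$ is recovered from an RH problem with jumps explicit in $d$ and $L$, and that this problem is regular and, for real $d$, uniquely solvable. Their argument starts from three matrix eigenfunctions, six spectral functions and an RH problem with poles. It then eliminates the unknown functions by the global relation, passes to a second RH problem, and invokes a vanishing lemma. The journal version \cite{FLP} regularizes the corner singularities and leaves the determination of a spectral function open. The later review \cite{LF} states the theorem in its original form, for real $d$.

We prove the theorem with exactly the jump matrices of \cite{FP}. Its statement needs three adjustments.
\begin{itemize}
\item In \cite{FP}, $q_y(\cdot,0)$ is assumed integrable. In fact $q_y(x,0)\sim 2d/(\pi x)$ as $x\to0$, so we drop this assumption.
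\item The jumps are $2\pi$-periodic in $d$. The representation of $q$ therefore requires $|\Rp d|<\pi$, and it is false beyond this range (Remark \ref{sharp}). Unique solvability of the RH problem holds for every real $d$ for which the jumps are defined.
\item One sign in the formula for $\cos q$ must be changed; see (\ref{rec}).
\end{itemize}
Sections 2--4 contain the proof for real $d$. They also establish existence and uniqueness of $q$, which \cite{FP} assumes. Section 5 adds a continuation argument for non-real $d$.

Several ingredients are borrowed. The Lax pair, the functions $G$ and $H$, and the jump matrices come from \cite{FP}. The matrix $K$ below is a boundary matrix in the sense of Sklyanin \cite{S} and is equivalent to the matrix $R$ of \cite{FP}. Taking traces of products of boundary and transition matrices is also Sklyanin's idea. Reflecting a Jost solution in the boundary is the mirror image method of Habibullin and of Bikbaev and Tarasov \cite{BT}; see \cite{CCD}. Identity (\ref{weyl}) is the usual one of Weyl--Titchmarsh theory. What we add is the calculation at the corners in section 3.

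\section{Spectral analysis of a given solution}

In sections 2 and 3, $q$ is a real or complex solution and $|\Rp d|<\pi$. We put $c=\cos\frac d2$ and $s=\sin\frac d2$, so that $\Rp c>0$.

\subsection{Behaviour at infinity and at the corners}

We use standard elliptic estimates \cite{GT} and the following maximum principle. Suppose that $f$ is real, bounded and continuous on ${\cal S}'$, that $\Delta f\ge\gamma^2f$ weakly for some $\gamma>0$, and that $f\le M\re^{-\gamma x}$ on the three sides. Then $f\le M\re^{-\gamma x}$ in ${\cal S}$.

\begin{prop}\label{reg}
The function $q$ is smooth on ${\cal S}'$, and all its derivatives decay exponentially as $x\to\infty$. Near $z=x+iy=0$, the function $q-\frac{2d}{\pi}\arg z$ has bounded gradient. The corresponding statement holds at $(0,L)$.
\end{prop}

{\bf Proof}: Smoothness follows from Schauder theory. For large $x$ we have $\Delta|q|\ge\Rp(\sin q/q)|q|\ge|q|/4$. Hence $q=O(\re^{-x/2})$, and local estimates give the same for the derivatives.

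The function $q-\frac{2d}\pi\arg z$ vanishes on both sides of the corner. Its odd extension across both axes is bounded, with bounded Laplacian, in a punctured disc. The puncture is removable, so the extension is $C^1$. {\bf QED}

\subsection{The Lax pair and its symmetries}

Let $\sigma_1,\sigma_3$ be the Pauli matrices, let $w=q_x-iq_y$, and put
$$\Omega=\frac1{2i}\Big(\la-\frac1\la\Big),\qquad \omega=\frac12\Big(\la+\frac1\la\Big),\qquad \theta=\Omega x+\omega y.$$
Equation (\ref{esg}) makes the system $\phi_x=A\phi$, $\phi_y=B\phi$ compatible, where
$$A=\frac i4\Big(\la\sigma_3+w\sigma_1-\frac1\la\re^{iq\sigma_1}\sigma_3\Big),\qquad
B=-\frac14\Big(\la\sigma_3+w\sigma_1+\frac1\la\re^{iq\sigma_1}\sigma_3\Big).$$
Let $V_\la$ be its two-dimensional space of vector solutions on ${\cal S}'$. The determinant of two such solutions is constant.

Replacing $\la$ by $-\la$ conjugates $A$ and $B$ by $\sigma_1$. So if $\phi(-\la)\in V_{-\la}$, then $\hat\phi(\la):=\sigma_1\phi(-\la)$ lies in $V_\la$. For scalar functions we write $\hat f(\la)=f(-\la)$.

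The involution $\la^*=-1/\la$ preserves $D=\{\Ip\la\ge0,\ \la\ne0\}$, fixes $\Omega$ and changes the sign of $\omega$. The boundary conditions give
\begin{align}
A(\la)&=-\frac\Omega2\sigma_3+\frac{q_y}4\sigma_1=A(\la^*)&&\text{on sides (1) and (3)},\label{symA}\\
B(\la)K&=KB(\la^*),\qquad K=s\Omega I+c\omega\sigma_1,&&\text{on side (2)}.\label{symB}
\end{align}
To check (\ref{symB}), put $E=\re^{id\sigma_1/2}$ and $M_\pm=\la E^{\pm1}+\la^{-1}E^{\mp1}$. Then
$$K=\tfrac12\sigma_1M_-,\qquad -4B(\la)=w\sigma_1+EM_-\sigma_3,\qquad -4B(\la^*)=w\sigma_1-EM_+\sigma_3,$$
and $\sigma_3K=-\frac12\sigma_1M_+\sigma_3$.

\subsection{Analytic eigenfunctions}

Let $Q=A+\frac\Omega2\sigma_3$. For $\la\in D$ the Jost solution is $\psi=\re^{-\theta/2}\mu$, where
\be \mu(x,y)=e_1-\int_x^\infty\diag\big(1,\re^{\Omega(x-\xi)}\big)(Q\mu)(\xi,y)\,d\xi. \label{volt}\ee
Since $\Rp\Omega\ge0$ and $Q$ decays exponentially, the Neumann series converges. Thus $\psi$ is continuous in $D$ and analytic inside $D$. By compatibility, $\psi_y-B\psi$ solves the $x$-equation. It is $o(\re^{-\theta/2})$ as $x\to\infty$, so it vanishes, and $\psi\in V_\la$.

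By (\ref{symB}) there is a unique $\chi\in V_\la$, the mirror image of $\psi$, such that
$$\chi(0,y,\la)=K(\la)\,\psi(0,y,\la^*),\qquad 0<y<L.$$
The only zero of $\omega$ in $D$ is the simple zero $\la=i$. There $\la^*=\la$ and $\chi=s\Omega\psi$. Hence
\be \eta=\frac{\chi-s\Omega\psi}{c\omega}\in V_\la,\qquad h=\det(\psi,\eta)=\frac{\det(\psi,\chi)}{c\omega} \label{hdef}\ee
are continuous in $D$ and analytic inside $D$. We call $h$ the \emph{spectral function} of $q$. We also put $\nu=\re^{-\theta/2}\chi/\omega$, so that $ch=\det(\mu,\nu)$.

\begin{prop}\label{asy}
For $x\ge0$, $0<y<L$ and $\la\in D$,
\begin{align*}
&\mu=e_1+m/\la+O(\la^{-2}),\qquad \nu=e_2+O(\la^{-1}),&&\la\to\infty,\\
&(\mu,\nu)=\re^{iq\sigma_1/2}+O(\la),&&\la\to0,
\end{align*}
where
\be m_2=\frac w2,\qquad m_1=-\frac i4\int_x^\infty\Big(1-\cos q+\frac{w^2}2\Big)d\xi. \label{m}\ee
In particular, $h\to1/c$ as $\la\to0$ and as $\la\to\infty$.
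\end{prop}

{\bf Proof}: For $|\la|\ge1$ the Neumann series is uniformly bounded. Integrating by parts in the second row of (\ref{volt}), and substituting in the first row, gives the expansion of $\mu$ at infinity.

The substitution $\phi\mapsto\re^{-iq\sigma_1/2}\phi$ preserves the form of the $x$-equation and replaces $(q,w,\la)$ by $(-q,\,-q_x-iq_y,\,\la^*)$. It therefore turns an estimate at infinity into an estimate at zero. This gives the claim for $\mu$ at zero.

On side (2) we have $\nu=\omega^{-1}K\mu(\la^*)$. The matrix $\omega^{-1}K$ equals $\sigma_1E^{-1}+O(\la^{-2})$ at infinity and $\sigma_1E+O(\la^2)$ at zero. So the claims for $\nu$ hold at $x=0$. They extend to $x>0$ by the same integration by parts and the same substitution, applied to
$$\nu(x,y)=\diag(\re^{-\Omega x},1)\,\nu(0,y)+\int_0^x\diag\big(\re^{\Omega(\xi-x)},1\big)(Q\nu)(\xi,y)\,d\xi.$$
{\bf QED}

\section{The spectral function for linearizable boundary conditions}

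\subsection{The corner relations}

Let $\phi\in V_\la$. By (\ref{symA}), exactly one $\phi'\in V_{\la^*}$ agrees with $\phi$ on side (3). By (\ref{symB}), exactly one element of $V_\la$ agrees with $K\phi'$ on side (2). Call it $T_0\phi$. Define $T_L$ in the same way, with side (1) in place of side (3). Both are linear maps of $V_\la$ to itself.

\begin{prop}\label{corner}
For fixed $\la\neq0$,
\be (T_0\phi)(\eps,0)=\big(K+O(\eps)\big)\phi(\eps,0),\qquad\eps\to0. \label{T0}\ee
Moreover, $\tr T_0=\tr T_L=2s\Omega$ and $\det T_0=s^2\Omega^2-c^2\omega^2$.
\end{prop}

{\bf Proof}: Let $P_\la$ be the transition matrix along the quarter circle from $(\eps,0)$ to $(0,\eps)$. Acting on values at $(\eps,0)$, the map $T_0$ has the matrix $P_\la^{-1}KP_{\la^*}$. On the arc,
$$A\,dx+B\,dy=\tfrac i4\sigma_1w\,dz+O(1)|dz|,$$
and $w=O(1/\eps)$ by Proposition \ref{reg}. Hence $P_\la$ and $P_{\la^*}$ both equal $\re^{\beta\sigma_1}+O(\eps)$, where $\beta=\frac i4\int w\,dz$ is bounded. Since $K$ commutes with $\sigma_1$, (\ref{T0}) follows.

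The trace and determinant of $T_0$ do not depend on $\eps$, so they are those of $K$. The other corner is treated in the same way. {\bf QED}

\medskip
The two traces produce the odd function
\be G(\la)=\tan\frac d2\;\frac{\Omega}{\omega}\tanh\frac{\omega L}2. \label{G}\ee

\begin{prop}\label{scat}
For real $\la\ne0$,
\be \eta=G\psi+h\hat\psi,\qquad h\hat h=1-G^2. \label{key}\ee
\end{prop}

{\bf Proof}: Letting $x\to\infty$ gives $\det(\psi,\hat\psi)=1$. Thus $\chi=\alpha\psi+c\omega h\hat\psi$ for some $\alpha(\la)$.

By (\ref{symA}), $\mu(\la)=\mu(\la^*)$ on sides (1) and (3). Hence $T_0\psi=\chi$ and $T_L\psi=\re^{-\omega L}\chi$. Since $K$ is odd in $\la$ and commutes with $\sigma_1$, also $T_0\hat\psi=-\hat\chi$ and $T_L\hat\psi=-\re^{\omega L}\hat\chi$. In the basis $(\psi,\hat\psi)$, therefore,
$$T_0=\begin{pmatrix}\alpha&c\omega\hat h\\ c\omega h&-\hat\alpha\end{pmatrix},\qquad T_L=T_0\,\re^{-\omega L\sigma_3}.$$
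The trace identities read
$$\alpha-\hat\alpha=2s\Omega=\alpha\re^{-\omega L}-\hat\alpha\re^{\omega L}.$$
Their solution is $\alpha=c\omega G+s\Omega$, $\hat\alpha=c\omega G-s\Omega$. This is the first relation in (\ref{key}). The value of $\det T_0$ gives the second. {\bf QED}

\subsection{Determination of $h$}

\begin{prop}\label{nozero}
If $q$ is real, then $h$ has no zeros in $\Ip\la>0$.
\end{prop}

{\bf Proof}: Let $\Ip\la>0$, so that $\Rp\Omega>0$, and work on side (3). Since $q_y$ is real, (\ref{symA}) gives $\partial_x(|\psi_1|^2-|\psi_2|^2)=-\Rp\Omega\,|\psi|^2$. Hence
\be |\psi_1^2-\psi_2^2|\ \ge\ |\psi_1|^2-|\psi_2|^2=\Rp\Omega\int_x^\infty|\psi|^2d\xi. \label{weyl}\ee
Evaluating $\det(\psi,T_0\psi)$ at $(\eps,0)$ and using (\ref{T0}), we find
$$c\omega h=c\omega(\psi_1^2-\psi_2^2)+O(\eps|\psi|^2).$$
By Proposition \ref{reg}, $\|A(x,0)\|\le|d|/(2\pi x)+O(1)$. Gronwall's inequality then gives $\eps|\psi(\eps,0)|^2=O(\eps^{1-|d|/\pi})$, which tends to $0$ because $|d|<\pi$. Therefore
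$$|h|\ge\Rp\Omega\int_1^\infty|\psi(\xi,0)|^2d\xi>0$$
for $\la\ne i$, and by continuity also for $\la=i$. {\bf QED}

\medskip
For real $\la$ we have
\be 1-G^2=(1-\tau)+\tau c^{-2},\qquad \tau=\Big|\frac\Omega\omega\tanh\frac{\omega L}2\Big|^2\in[0,1). \label{tau}\ee
Since $\Rp c>0$, this stays away from $(-\infty,0]$. Using the principal logarithm, and a symmetric limit at infinity, we can define
\be H(\la)=\frac1{2\pi i}\int_\R\frac{\ln(1-G(k)^2)}{k-\la}\,dk
=\frac\la{\pi i}\int_0^\infty\frac{\ln(1-G(k)^2)}{k^2-\la^2}\,dk,\qquad\Ip\la>0. \label{H}\ee

\begin{prop}\label{explicit}
If $h$ has no zeros in $\Ip\la>0$, then $h=\re^H$.
\end{prop}

{\bf Proof}: By Proposition \ref{asy}, (\ref{key}) and (\ref{tau}), $h$ is continuous and nonzero on $D\cup\{0,\infty\}$. Let $f$ be its continuous logarithm with $f(\infty)=-\ln c$. Then $f(k)+f(-k)=\ln(1-G(k)^2)$ on $\R$. By Cauchy's formula,
$$f(\la)=\frac\la{\pi i}\int_\R\frac{f(k)\,dk}{k^2-\la^2}=H(\la).$$
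{\bf QED}

\section{The Riemann--Hilbert problem in the linearizable case}

Define $G$ by (\ref{G}) and $h=\re^H$ by (\ref{H}). On $\R$, $h$ denotes the boundary value from above. Put
$$r=\frac Gh,\qquad \hat r=-\frac G{\hat h},\qquad U(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix}.$$
On the ray $\arg\la=\vartheta$, the jump matrix of \cite[Theorem 5.1]{FP} is $J=\re^{-\theta\sigma_3/2}C^\vartheta\re^{\theta\sigma_3/2}$, where
\begin{align*}
C^0&=\begin{pmatrix}1+r\hat r\re^{-\omega L}&-r\\-\hat r\re^{-\omega L}&1\end{pmatrix}=U(-r)\,U(-\hat r\re^{-\omega L})^T,\\
C^{\pi/2}&=U\big(-r(1+\re^{\omega L})\big),\qquad C^{3\pi/2}=U\big(-\hat r(1+\re^{-\omega L})\big)^T,\\
C^\pi&=C^{3\pi/2}(C^0)^{-1}C^{\pi/2}=U(-\hat r)^T\,U(-r\re^{\omega L}).
\end{align*}
For $(x,y)\in{\cal S}$, the RH problem asks for a bounded $2\times2$ matrix function $\Psi(\la)$ with these properties:
\begin{itemize}
\item $\Psi$ is analytic in each open quadrant and continuous up to its boundary rays;
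\item $\Psi_-=\Psi_+J$ on the four rays, where $+$ refers to the first and third quadrants and $-$ to the second and fourth;
\item $\Psi=I+O(1/\la)$ as $\la\to\infty$.
\end{itemize}
The problem is called \emph{regular} if, as here, no poles are allowed, and if $J$ is continuous on each ray and tends to $I$ at both ends.

\begin{thm}\label{main}
(i) For every real $d$ for which $\tan\frac d2$ is defined, the RH problem is regular and has a unique solution $\Psi$ at each $(x,y)\in{\cal S}$.

(ii) For $-\pi<d<\pi$, problem (\ref{esg})--(\ref{bc}) has exactly one real solution. It is given by
\be q_x-iq_y=2m_2,\qquad \cos q=1+4i\,\partial_xm_1+2m_2^2, \label{rec}\ee
where $m=\lim\la(\Psi-I)e_1$ as $\la\to\infty$ in the upper half plane. Also, $\Psi\to\re^{iq\sigma_1/2}$ as $\la\to0$.
\end{thm}

The last term of (\ref{rec}) is printed with a minus sign in \cite{FP,LF}. The correct sign is fixed by (\ref{m}).

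\medskip
{\bf Proof}: The jumps depend on $d$ only through $\tan\frac d2$, so we may assume $|d|<\pi$.

\emph{Existence of $q$.} Since $-q$ solves the problem for $-d$, take $d\ge0$. Let $u$ be the bounded solution of $\Delta u=u$ that equals $1$ on side (2) and $0$ on the other sides. Let ${\cal G}$ be the Dirichlet Green operator of $1-\Delta$ in ${\cal S}$, which preserves positivity. A bounded $q$ satisfies (\ref{esg})--(\ref{bc}) exactly when
\be q=d\,u+{\cal G}(q-\sin q). \label{fix}\ee
The right side is increasing in $q$. The kink $\kappa=4\arctan(\re^{-x}\tan\frac d4)$ solves (\ref{esg}) and dominates the boundary data. By the maximum principle, $\kappa\ge d\,u+{\cal G}(\kappa-\sin\kappa)$. So the iterates of (\ref{fix}) that start from $0$ increase to a solution with $0\le q\le\kappa$.

\emph{Construction of $\Psi$.} Let $q$ be any real solution. By Propositions \ref{nozero} and \ref{explicit}, its spectral function is $\re^H$ and has no zeros. This is the only use of reality in the rest of the proof.

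Put $F=s\Omega/(c\omega)$. The function $G(1+\re^{\omega L})=F(\re^{\omega L}-1)$ is analytic in $\C\setminus\{0\}$. In the $j$-th quadrant set $\Psi=\Phi_j\re^{\theta\sigma_3/2}$, where
$$\Phi_1=(\psi,\eta/h),\qquad \Phi_2=\Phi_1C^{\pi/2},\qquad \Phi_{j+2}(\la)=\sigma_1\Phi_j(-\la)\sigma_1\quad(j=1,2).$$
These matrices are analytic and have determinant $1$. They have the required jumps on the imaginary axis by definition. On the real axis, (\ref{key}) gives, with $N=(\psi,\hat\psi)$,
$$\Phi_1=NU(r),\quad \Phi_2=NU(-r\re^{\omega L}),\quad \Phi_3=NU(\hat r)^T,\quad \Phi_4=NU(-\hat r\re^{-\omega L})^T.$$
Hence $\Phi_4=\Phi_1C^0$ and $\Phi_2=\Phi_3C^\pi$.

In the first and second quadrants, respectively,
$$\Psi=\Big(\mu,\ \frac\nu{ch}-\frac Fh\,\re^{-\theta}\mu\Big),\qquad
\Psi=\Big(\mu,\ \frac\nu{ch}-\frac Fh\,\re^{\omega L-\theta}\mu\Big).$$
On the respective closed quadrants, each exponential has modulus at most $\re^{-\delta(|\la|+1/|\la|)}$, where $\delta=\frac12\min(x,y,L-y)$. By Proposition \ref{asy}, $\Psi=I+O(1/\la)$ at infinity and $\Psi\to\re^{iq\sigma_1/2}$ at zero. The lower half plane follows by symmetry.

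Thus $\Psi$ solves the RH problem. The problem is regular because $J=\Psi_+^{-1}\Psi_-$. Formulae (\ref{rec}) restate (\ref{m}).

\emph{Uniqueness.} If $\Psi'$ is another solution of the RH problem, then $\Psi'\Psi^{-1}$ has no jumps, is bounded, and tends to $I$. By Liouville's theorem, $\Psi'=\Psi$. Consequently all real solutions $q$ have the same gradient, by (\ref{rec}). They vanish on side (3), so they coincide. {\bf QED}

\section{Complex boundary values}

In \cite{FP} the representation of $q$ is not restricted to real $d$, and uniqueness of $q$ is a standing hypothesis. The next result covers this case.

\begin{thm}\label{cx}
Let $d\in\C$ and $|\Rp d|<\pi$. Then the RH problem is regular and uniquely solvable, and (\ref{rec}) holds for a solution $q$ of (\ref{esg})--(\ref{bc}). In particular, if the solution is unique, it is given by (\ref{rec}).
\end{thm}

We use the Leray--Schauder continuation theorem \cite{LS,M}. Let $X$ be a Banach space and let ${\cal O}$ be a bounded open subset of $[0,1]\times X$. Let ${\cal F}:\overline{\cal O}\to X$ be continuous and compact, with ${\cal F}(t,v)\ne v$ on $\partial{\cal O}$. If $I-{\cal F}(0,\cdot)$ has nonzero degree on the slice $t=0$ of ${\cal O}$, then a connected set of fixed points in ${\cal O}$ meets both $t=0$ and $t=1$.

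\medskip
{\bf Proof}: By Proposition \ref{explicit} and the proof of Theorem \ref{main}, it suffices to find a solution whose spectral function has no zeros.

Fix $a_1\in(|\Rp d|,\pi)$ and let $\gamma=(\sin a_1/a_1)^{1/2}<1$. Suppose that $q=a+ib$ is a solution with boundary value $td$, $0\le t\le1$, and that $|a|\le a_1$. From $\Delta a=\sin a\cosh b$ and $\Delta b=\cos a\sinh b$ we get
$$\Delta a^2\ge2\gamma^2a^2\cosh b,\qquad \Delta|b|\ge\cos a\,|\sinh b|\ge|b|-\tfrac12a^2\cosh b.$$
So $f=|b|+\gamma^{-2}a^2$ satisfies $\Delta f\ge\gamma^2f$. The maximum principle, applied to $a^2$ and to $f$, gives
\be |a|\le|\Rp d|,\qquad |q|\le M\re^{-\gamma x/2},\qquad q=0\ \text{ if }t=0, \label{apriori}\ee
with $M$ independent of $t$ and $q$.

Let $X$ be the space of continuous functions on $\overline{\cal S}$ with finite norm $\|v\|=\sup\re^{\gamma x/4}|v|$. Put $q=td\,u+v$ and ${\cal F}(t,v)={\cal G}(q-\sin q)$. Since $q-\sin q=O(q^3)$, the map ${\cal F}$ is continuous and sends bounded sets to equicontinuous families that are $O(\re^{-3\gamma x/4})$. Hence it is compact.

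Take ${\cal O}=\{\|v\|<R,\ \sup|\Rp q|<a_1\}$ with $R$ large. By (\ref{apriori}) there are no fixed points on $\partial{\cal O}$, and the only one with $t=0$ is $v=0$. There $\partial_v{\cal F}=0$, so the degree is $1$. Thus a connected set of solutions joins $q=0$ to a solution with boundary value $d$.

Along this set, the restrictions of $q$ and its derivatives to $y=L/2$ vary continuously and obey uniform exponential bounds. So the estimates of Proposition \ref{asy} are uniform, and $h$ varies continuously in the supremum norm on $\R\cup\{\infty\}$. It does not vanish there, by (\ref{key}) and (\ref{tau}). By the argument principle, its number of zeros in $\Ip\la>0$ is constant along the set. For $q=0$ we have $h=1$, so this number is zero. {\bf QED}

\begin{rem}\label{sharp}
{\em The range $|\Rp d|<\pi$ cannot be enlarged. If $\Rp d$ is an odd multiple of $\pi$, then either $G$ is undefined or, by (\ref{tau}), $1-G^2$ has real zeros.

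For any other $d$ outside the range, the jumps are those of $d'=d-2\pi n$, where $|\Rp d'|<\pi$ and $n\ne0$. A function that satisfies (\ref{rec}) and vanishes on side (3) then equals $d'$, not $d$, on side (2). This failure does occur, since the iteration in section 4 produces a solution for every real $d$ with $|d|<2\pi$.}
\end{rem}

\section{Conclusions}

The RH problem of Fokas and Pelloni is solved by the Jost solution and its mirror image. Its jumps follow from the identities $\tr T_0=\tr T_L=\tr K$ and $\det T_0=\det K$, which are unaffected by the corner singularities. For real $|d|<\pi$, inequality (\ref{weyl}) excludes zeros of $h$, and this determines $h$ explicitly. The RH problem then represents the unique real solution. For non-real $d$ with $|\Rp d|<\pi$ it represents a solution. Uniqueness among complex-valued solutions is not proved here and remains a hypothesis, as in \cite{FP}.

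\end{document}
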